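# The resolvent difference for the mixed boundary value problem: sharp remainder, second term, and Weyl's law in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the difference between the resolvents of the mixed problem and the Dirichlet problem for a symmetric second-order elliptic operator on a bounded set in $\mathbb R^n$. A one-term formula $s_j\sim cj^{-2/(n-1)}$ for its singular values is known when all data are smooth. In that case we show that $s_j^{-1/2}$ stays at a bounded distance from the $j$-th Dirichlet frequency of a Laplace–Beltrami operator on the Neumann part $\Sigma_+$ of the boundary. This gives the optimal remainder $O(j^{-3/(n-1)})$. We also find the second term, including the contribution of the interface. Finally, the one-term formula is proved for Lipschitz domains, bounded measurable coefficients having boundary values, and every measurable set $\Sigma_+$.

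*Keywords:* Zaremba problem; Kreĭn resolvent formula; two-term spectral asymptotics; Wiener–Hopf factorization; Lipschitz domain.

---

In the mixed problem, a Robin condition is imposed on a subset $\Sigma_+$ of the boundary $\Sigma$ of $\Omega\subset\mathbb R^n$, and the Dirichlet condition on the rest. Birman [B62] proved that its resolvent differs from the Dirichlet resolvent by an operator with singular values $O(j^{-2/(n-1)})$. Grubb [G11] obtained the leading asymptotic term for $-\Delta+a_0$ with smooth data, and raised the question of a remainder of lower order. She extended the one-term formula to general smooth coefficients in [G15].

More is known when $\Sigma_+=\Sigma$. The leading term goes back to Grubb [G74] and Birman and Solomyak [BS79, BS80]. Piecewise smooth boundaries were treated by Suslina [Su85], and $W^1_q$ coefficients ($q>n$) with $B^{3/2}_{p,2}$ boundaries by Grubb [G14]. For smooth data the problem reduces to an elliptic pseudodifferential operator ($\psi$do) on a closed manifold, so that a sharp remainder and a second term are available ([G14], Th. 1.1). In the mixed problem one meets instead two truncated $\psi$do's, of orders $1$ and $-1$, both lacking the transmission property.

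Two neighbouring lines of work should be mentioned. For the truncated fractional Laplacian, second terms were found by Kwaśnicki [K12] on an interval, by Frank and Geisinger [FG16] for eigenvalue sums, and by Ivrii [I16] for the counting function. For the Steklov problem in Lipschitz domains, Weyl's law was proved by Rozenblum [R23], with coefficients continuous at the boundary.

Here the results of [G11, G15] are improved both in precision and in generality.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, with boundary $\Sigma$, surface measure $\sigma$ and interior unit normal $\vec n$. Put $m=n-1$. Let $\mathbf a=(a_{jk})$ be a real symmetric, bounded, measurable, uniformly positive matrix function, and let $a_0\in L_\infty(\Omega)$ and $b\in L_\infty(\Sigma)$ be real. With $\gamma_0u=u|_\Sigma$, set

$$Au=-\operatorname{div}(\mathbf a\nabla u)+a_0u,\qquad a_\chi(u,v)=(\mathbf a\nabla u,\nabla v)+(a_0u,v)+(b\gamma_0u,\gamma_0v)_{L_2(\Sigma)}.$$

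For a measurable set $\Sigma_+\subset\Sigma$ let

$$V=\{u\in H^1(\Omega)\mid \gamma_0u=0\text{ a.e. on }\Sigma\setminus\Sigma_+\}.$$

The form $a_\chi$ defines the mixed realization $\widetilde A=A_{\chi,\Sigma_+}$ when taken on $V$, and the Dirichlet realization $A_\gamma$ when taken on $H^1_0(\Omega)$. Fix $\lambda\in\mathbb C$ in both resolvent sets, and put

$$G_\lambda=(\widetilde A-\lambda)^{-1}-(A_\gamma-\lambda)^{-1},\qquad k_j=s_j(G_\lambda)^{-1/2},\qquad N(k)=\#\{j\mid k_j<k\}.\tag{1.1}$$

We assume that for a.e. $x\in\Sigma$ there is a matrix, denoted $\mathbf a(x)$, such that

$$r^{-n}\int_{\Omega\cap B(x,r)}|\mathbf a(y)-\mathbf a(x)|\,dy\to0\quad\text{for }r\to0.\tag{1.2}$$

A metric $g$ on $\Sigma$ is then defined, on tangential covectors, by

$$|\xi|_g^2=2\Big(\mathbf a\xi\cdot\xi-\frac{(\mathbf a\vec n\cdot\xi)^2}{\mathbf a\vec n\cdot\vec n}\Big).\tag{1.3}$$

Volumes in this metric are written $|\cdot|_g$, and $\omega_m$ is the volume of the unit ball in $\mathbb R^m$.

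For a dense sequence $F_i$ in $V$, let $\Sigma_*=\bigcup_i\{\gamma_0F_i\ne0\}$. Up to null sets, this is the smallest set outside which all traces of elements of $V$ vanish. It lies between $\Sigma_+$ and its interior $\Sigma_+^\circ$. Thus $\Sigma_*=\Sigma_+$ up to a null set when $\Sigma_+$ is open or $\sigma(\partial\Sigma_+)=0$.

Section 2 collects known facts. In Section 3 we prove:

**Theorem A.** *Let $\Omega$ be Lipschitz, let (1.2) hold, and let $\Sigma_+$ be any measurable set. Then*

$$\lim_{j\to\infty}s_j(G_\lambda)j^{2/m}=C_0^{2/m},\qquad C_0=(2\pi)^{-m}\omega_m|\Sigma_*|_g.\tag{1.4}$$

One can neither omit (1.2) nor replace $\Sigma_*$ by $\Sigma_+$; see Remark 3.4.

By the *smooth case* we mean that $\Omega,\mathbf a,a_0,b$ are $C^\infty$ and that $\Sigma_+\neq\emptyset$ is a compact $m$-dimensional submanifold of $\Sigma$ with smooth boundary $Y$. Let $D^2$ be the Dirichlet realization of $-\Delta_g$ on $\Sigma_+$, and let $d_1\le d_2\le\cdots$ be the eigenvalues of $D\ge0$. In Section 4 we show:

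**Theorem B.** *In the smooth case, $k_j=d_j+O(1)$. Consequently,*

$$N(k)=C_0k^m+O(k^{m-1}),\qquad s_j(G_\lambda)=C_0^{2/m}j^{-2/m}+O(j^{-3/m}).\tag{1.5}$$

To describe the second term, let $K_\gamma$ be the Poisson operator of the Dirichlet problem for $A$ (after a constant has been added to $a_0$, if necessary). Define classical $\psi$do's $\Lambda$ and $P$ on $\Sigma$, of orders $1$ and $-1$, by

$$(\Lambda\varphi,\varphi)=a_\chi(K_\gamma\varphi,K_\gamma\varphi),\qquad (P\varphi,\varphi)=\|K_\gamma\varphi\|^2.$$

Denote their principal symbols by $l^0,p^0$ and their subprincipal symbols by $l^s,p^s$. These do not depend on $a_0$. On the $g$-unit cosphere bundle $\mathcal U=S^*\Sigma_+^\circ$, let $\mu$ be $(2\pi)^{-m}$ times the Liouville measure, so that $\mu(\mathcal U)=mC_0$. Put

$$\beta=\frac12\Big(\frac{l^s}{l^0}-\frac{p^s}{p^0}\Big)\Big|_{\mathcal U},\qquad \theta_m=\frac{\Gamma(m/2)}{\sqrt\pi\,\Gamma((m+1)/2)},$$

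$$C_1=-\int_{\mathcal U}\beta\,d\mu-\frac{1-\theta_m}{4}\,(2\pi)^{1-m}\omega_{m-1}|Y|_g.\tag{1.6}$$

We call $\Sigma_+$ *nonperiodic* if the periodic trajectories of the geodesic billiard in $(\Sigma_+,g)$ form a $\mu$-null set. Section 5 contains the proof of:

**Theorem C.** *Consider the smooth case.*

$1^\circ$ *If $n\ge3$, then $\int_0^K\big(N(k)-C_0k^m-C_1k^{m-1}\big)\,dk=o(K^m)$.*

$2^\circ$ *If $n\ge3$ and $\Sigma_+$ is nonperiodic, then $N(k)=C_0k^m+C_1k^{m-1}+o(k^{m-1})$.*

$3^\circ$ *If $n=2$ and the components of $\Sigma_+$ are arcs $I_1,\dots,I_p$, then $\beta$ depends only on the base point, and $k_j=k_j'+o(1)$, where $(k_j')$ is the nondecreasing arrangement of the numbers*

$$\frac1{|I_i|_g}\Big(\pi\big(l-\tfrac12\big)+\int_{I_i}\beta\,dv_g\Big),\qquad 1\le i\le p,\quad l=1,2,\dots\tag{1.7}$$

Adding a constant to $b$ changes $\beta$ strictly monotonically. So the $O$ in (1.5) cannot in general be replaced by $o$, in any dimension. The dynamical hypothesis in $2^\circ$ cannot be dropped either: for the Laplacian on a ball with $\Sigma_+=\Sigma$ and $b=0$, $N$ has jumps of order $k^{m-1}$.

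For $A=-\Delta+a_0$ the function $\beta$ is computed in Section 5.4. For example, when $n=3$, the formula in $2^\circ$ becomes

$$N(k)=\frac{|\Sigma_+|}{8\pi}k^2-\frac{k}{4\sqrt2\,\pi}\Big(\int_{\Sigma_+}\big(b+\tfrac12\mathsf H\big)\,d\sigma+\Big(1-\frac2\pi\Big)|Y|\Big)+o(k).\tag{1.8}$$

Here area and length are Euclidean, and $\mathsf H$ is the mean curvature, equal to $1$ on the unit sphere.

## 2. Preliminaries

### 2.1 The resolvent difference

Adding a constant to $a_0$ only shifts $\lambda$. We therefore assume that $a_0\ge0$ and that $a_\chi(u,u)\ge c\|u\|_1^2$ on $H^1(\Omega)$. Then $0\le G_0\le\widetilde A^{-1}$, and the resolvent identity gives

$$G_\lambda=\big(1+\lambda(A_\gamma-\lambda)^{-1}\big)\,G_0\,\big(1+\lambda(\widetilde A-\lambda)^{-1}\big).\tag{2.1}$$

We write $\mathcal C_p$ for the Schatten classes, $n(s;B)$ for the number of singular values of $B$ greater than $s$, and $\operatorname{ind}$ for the maximal dimension of a subspace on which a form is negative. Ky Fan's inequalities

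$$s_{i+j-1}(B+B')\le s_i(B)+s_j(B'),\qquad s_{i+j-1}(BB')\le s_i(B)s_j(B')$$

are used freely.

### 2.2 The Dirichlet Laplacian on $\Sigma_+$

This subsection concerns the smooth case. As in [G11], $H_0^s(\Sigma_+)$ consists of the elements of $H^s(\Sigma)$ supported in $\Sigma_+$. It contains $C_0^\infty(\Sigma_+^\circ)$ densely, its dual is $H^{-s}(\Sigma_+^\circ)$, and it identifies with $H^s(\Sigma_+^\circ)$ for $|s|<\frac12$. Functions on $\Sigma_+$ are extended by zero, and $\|\cdot\|_s$ is the norm in $H^s(\Sigma)$. Interpolation and duality give

$$\|\psi\|_s\le C\|(1+D)^s\psi\|,\qquad-\tfrac12<s\le1.\tag{2.2}$$

An *interior operator* is a classical $\psi$do whose kernel has compact support in $\Sigma_+^\circ\times\Sigma_+^\circ$. It has order $0$ unless otherwise stated, and its principal symbol is regarded as a function on $\mathcal U$. We need four standard facts; general references are [H85], Ch. 17, 24, 29, and [SV97].

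**(D1)** The counting function of $D$ satisfies $N_D(k)=C_0k^m+O(k^{m-1})$ (Seeley [S80]). If $m\ge2$ and $\Sigma_+$ is nonperiodic, then (Ivrii [I80])

$$N_D(k)=C_0k^m+C_Dk^{m-1}+o(k^{m-1}),\qquad C_D=-\tfrac14(2\pi)^{1-m}\omega_{m-1}|Y|_g.\tag{2.3}$$

Without that hypothesis, (2.3) holds after integration over $[0,K]$, with error $o(K^m)$. This follows from the heat trace expansion of [MS67], by Wiener's Tauberian theorem applied to the bounded function $k^{1-m}(N_D(k)-C_0k^m)$, $k\geq1$.

**(D2)** Let $D_\Sigma=(-\Delta_g)^{1/2}$ on $\Sigma$. If $\phi,\phi'\in C_0^\infty(\Sigma_+^\circ)$ and $\phi'=1$ near $\operatorname{supp}\phi$, then $D\phi-\phi'D_\Sigma\phi$ maps distributions into $\bigcap_l\operatorname{Dom}D^l$. Indeed, up to a rapidly decreasing function, $|s|$ is an even function with Fourier transform supported near $0$, and finite propagation speed applies.

**(D3)** Let $Q,W$ be interior operators, where $W=W^*$ and $Q$ has principal symbol $q$. Then

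$$\lim_{k\to\infty}k^{1-m}\operatorname{Tr}\big(Qf(D+W-k)\big)=\int_{\mathbb R}f\,ds\int_{\mathcal U}q\,d\mu\tag{2.4}$$

when $\hat f\in C_0^\infty(-\varepsilon_0,\varepsilon_0)$. Here $\varepsilon_0>0$ depends only on a compact set supporting the kernel of $Q$. For $D_\Sigma+W$ this is the short-time trace formula of Hörmander and of Duistermaat and Guillemin [DG75]. It carries over to $D+W$ because, by (D2) and Duhamel's formula, $e^{is(D+W)}Q-\phi e^{is(D_\Sigma+W)}Q$ is smoothing for small $s$ and a suitable cutoff $\phi$.

**(D4)** Let $\Phi_s$ be the billiard flow. Almost every trajectory is *regular*: its reflections are transversal, and finite in number on bounded time intervals. Suppose that the trajectory of $v\in\mathcal U$ is regular up to time $s$, and that $u\in L_2(\Sigma_+)$. By the theorem on reflection of singularities, $v\notin\operatorname{WF}(e^{isD}u)$ in each of the following cases: $\Phi_sv\in\mathcal U\setminus\operatorname{WF}(u)$; or $\Phi_sv$ lies over $Y$ and $u$ vanishes near $Y$.

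## 3. Weyl's law in Lipschitz domains

The plan is to replace $G_0$ by $G_{-\varepsilon k^2}$, which is local on the scale $1/k$, and to magnify around almost every boundary point. Flatness of Lipschitz boundaries at most points was used for the Dirichlet Laplacian by Frank and Larson [FL20]. We write $d(x)=\operatorname{dist}(x,\Sigma)$.

### 3.1 Moving the spectral parameter

**Lemma 3.1.** *For all $j\geq 1$ and $\kappa>0$,*

$$s_j(G_0)\le Cj^{-2/m},\qquad s_j(G_0-G_{-\kappa})\le C\kappa^{1/2}j^{-3/m}.\tag{3.1}$$

*Proof.* We combine the inequalities of Poincaré and Caccioppoli, a device familiar from dimension bounds for harmonic functions [CM97].

Let $0<h<1$ and $\ell=h(1+d/h)^{2/3}$ on $\mathbb R^n$. Then $|\nabla\ell|^2\le h/\ell\le1$. The maximal dyadic cubes $Q$ with $\operatorname{diam}Q\le\inf_Q\ell$ tile $\mathbb R^n$, and $\ell\le4\operatorname{diam}Q$ on $Q$. Those which meet $\Omega$ lie in a fixed ball $B$. Since $|B\cap\{d<s\}|\le Cs$ and $2n/3>1$, their number is at most $C\int_B\ell^{-n}\le Ch^{-m}$.

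Suppose that $z\in V$, that $Az=0$, and that $\int_{Q\cap\Omega}z=0$ for all these cubes. The function $\rho=\ell^2\min(1,d/h)$ vanishes on $\Sigma$ and satisfies $|\nabla\rho|^2\le Ch\ell$. Testing the equation with $\rho^2z$ gives $\|\rho\nabla z\|\le C\|z\nabla\rho\|$.

On cubes meeting $\{d<h\}$ we have $\ell\le8h$. The other cubes lie in $\Omega$, and there we apply Poincaré's inequality. This gives

$$\|\ell z\|^2\le Ch^2\|z\|^2+C\|\rho\nabla z\|^2\le Ch\int_\Omega\ell|z|^2\le Ch\|\ell z\|\,\|z\|.$$

Now extend $u\in H^1(\Omega)$ to $\mathbb R^n$ and subtract its mean on each cube. We get

$$|(z,u)|\le C\|\ell z\|\,\|u\|_1\le Ch\|z\|\,\|u\|_1.$$

Thus $\|S^{-1/2}z\|\le Ch\|z\|$ for $S=\widetilde A$ and $S=A_\gamma$, under $Ch^{-m}$ linear conditions that are continuous in $L_2$. If $\operatorname{pr}$ is the orthogonal projection onto the $L_2$-closure of $\{z\in V\mid Az=0\}$, it follows that

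$$s_j(S^{-1/2}\operatorname{pr})\le Cj^{-1/m}.$$

Since $0\le G_0=\operatorname{pr}G_0\operatorname{pr}\le\operatorname{pr}\widetilde A^{-1}\operatorname{pr}$, this proves the first estimate, which is Birman's bound. It also gives $s_j(\kappa(S+\kappa)^{-1}\operatorname{pr})\le C\kappa^{1/2}j^{-1/m}$. The second estimate follows, because by (2.1)

$$G_0-G_{-\kappa}=\kappa(A_\gamma+\kappa)^{-1}G_0+\big(1-\kappa(A_\gamma+\kappa)^{-1}\big)G_0\,\kappa(\widetilde A+\kappa)^{-1}.\qquad\square$$

### 3.2 Magnification at a boundary point

Fix $\varepsilon>0$. For $x\in\Sigma$ and $k\ge1$, the unitary dilation onto $\Omega_k=k(\Omega-x)$ carries $(k^{-2}\widetilde A+\varepsilon)^{-1}$ and $(k^{-2}A_\gamma+\varepsilon)^{-1}$ to operators $\widetilde R_k$ and $R_k$. We extend them by zero to $L_2(\mathbb R^n)$. Then $\Gamma_k=\widetilde R_k-R_k$ represents $k^2G_{-\varepsilon k^2}$. The underlying form is

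$$\int_{\Omega_k}\big(\mathbf a(x+y/k)\nabla u\cdot\nabla\bar u+(\varepsilon+k^{-2}a_0)|u|^2\big)\,dy+k^{-1}\int_{\partial\Omega_k}b|u|^2d\sigma.\tag{3.2}$$

By scaling, the trace maps $H^1(\Omega_k)\to L_2(\partial\Omega_k)$ and the rescaled Stein extensions $H^1(\Omega_k)\to H^1(\mathbb R^n)$ are bounded uniformly in $x$ and $k$. The forms (3.2) are uniformly bounded and coercive. Their domains are invariant under Lipschitz multipliers, and conjugation by $e^{\delta|y|}$ changes them by $O(\delta)$. So there is a $\delta_0>0$ such that

$$\|e^{\delta|y|}\widetilde R_ke^{-\delta|y|}u\|_{H^1(\Omega_k)}+\|e^{\delta|y|}R_ke^{-\delta|y|}u\|_{H^1(\Omega_k)}\le C\|u\|,\qquad|\delta|\le\delta_0.\tag{3.3}$$

Almost every $x\in\Sigma$ has the following properties for $k\to\infty$.

(i) $\Omega_k$ converges locally to a half-space $\mathbb H$, the surface measures converge weakly, and (1.2) holds.

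(ii) If $x\notin\Sigma_*$, then $\Sigma_*$ has density zero at $x$.

(iii) If $x\in\Sigma_*$, there is an $F\in V$, extended to $H^1(\mathbb R^n)$, such that $F^{(k)}(y)=F(x+y/k)\to1$ in $H^1_{\rm loc}(\mathbb R^n)$.

Here (i) and (ii) follow from the theorems of Rademacher and Lebesgue. For (iii), take a multiple of an $F_i$ with $\gamma_0F_i(x)\ne0$. Indeed, $\sigma$-a.e. $x$ is a Lebesgue point of $F_i$ with value $\gamma_0F_i(x)$, and $r^{2-n}\int_{B(x,r)}|\nabla F_i|^2\to0$ outside an $\mathcal H^{n-2}$-null set ([EG92], Sect. 2.4.3, 4.8, 5.3).

At such a point, let $\Gamma_\infty=0$ if $x\notin\Sigma_*$. If $x\in\Sigma_*$, let $\Gamma_\infty$ be the difference of the Neumann and Dirichlet inverses of $-\operatorname{div}\mathbf a(x)\nabla+\varepsilon$ on $\mathbb H$.

**Lemma 3.2.** *Let $f$ be real, continuous and compactly supported in $(0,\infty)$, and let $B$ be a ball centered at $0$. The operators $X_k=1_Bf(\Gamma_k)1_B$ are bounded in trace norm, uniformly in $x$ and $k$. For a.e. $x$ they converge in trace norm to $X_\infty=1_Bf(\Gamma_\infty)1_B$.*

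*Proof.* Let $p=4n$ and $\rho=e^{-\delta_0|y|/p}$. Multiplication by $\rho$ is of class $\mathcal C_{2n}$ from $H^1(\mathbb R^n)$ to $L_2$. By (3.3), each factor in

$$\rho^p\Gamma_k^p=(\rho^p\Gamma_k\rho^{1-p})\cdots(\rho^2\Gamma_k\rho^{-1})(\rho\Gamma_k)$$

is uniformly bounded in $\mathcal C_{2n}$. Since $f(s)/s^p$ is bounded, $X_k$ is uniformly bounded in $\mathcal C_{1/2}$. It now suffices to prove convergence in operator norm.

We first show that $\Gamma_k\to\Gamma_\infty$ strongly. Let $u\in L_2$ have compact support. Along a subsequence, the $H^1$-extensions $v_k$ of $\widetilde R_ku$ converge weakly in $H^1(\mathbb R^n)$, and in $L_{2,\rm loc}$, to some $v$. By (i), $1_{\Omega_k}\mathbf a(x+y/k)\to1_{\mathbb H}\mathbf a(x)$ boundedly and locally in measure.

If $x\in\Sigma_*$, test the equation with $\phi F^{(k)}$, where $\phi\in C_0^\infty(\mathbb R^n)$. These functions belong to the form domain and converge to $\phi$ in $H^1$. So $v$ solves the Neumann problem on $\mathbb H$.

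If $x\notin\Sigma_*$, test with $\phi\in C_0^\infty(\mathbb H)$ to obtain the equation in $\mathbb H$. For $\phi\in C_0^\infty(\mathbb R^n;\mathbb R^n)$ we also have

$$\int_{\mathbb H}\operatorname{div}(v\phi)=-\lim\int_{\partial\Omega_k}v_k\,\phi\cdot\vec n\,d\sigma=0,$$

by (ii) and the $L_2$-bound on the traces. So $v$ solves the Dirichlet problem.

In both cases $v|_{\mathbb H}$ is independent of the subsequence, and (3.3) turns local convergence of $\widetilde R_ku$ into convergence in $L_2$. The second argument also applies to $R_k$. Hence $\Gamma_k\to\Gamma_\infty$ and $X_k\to X_\infty$ strongly.

Finally, let $u_k\rightharpoonup u$. Selfadjointness gives $X_ku_k\rightharpoonup X_\infty u$. The sequence $X_ku_k$ is precompact, by (3.3), Rellich's theorem and the convergence of $1_{\Omega_k}$. So $X_ku_k\to X_\infty u$ for every such sequence, and this implies norm convergence. $\square$

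### 3.3 Spectral asymptotics

**Proposition 3.3.** *For $f$ as in Lemma 3.2,*

$$\lim_{k\to\infty}k^{-m}\operatorname{Tr}f(k^2G_{-\varepsilon k^2})=(2\pi)^{-m}\int_{\Sigma_*}\int_{T_x^*\Sigma}f\Big(\frac1{|\xi|_g^2+2\varepsilon}\Big)\,d\xi\,d\sigma(x).\tag{3.4}$$

*Proof.* Write $f_k=f(k^2G_{-\varepsilon k^2})$. The orthonormal eigenfunctions $z_j$ of $G_{-\varepsilon k^2}$ with nonzero eigenvalues solve $(A+\varepsilon k^2)z=0$. Moser's estimate for subsolutions ([GT83], Th. 8.17) gives $|z(y)|^2\le Cd(y)^{-n}\|z\|^2$ for all such solutions, with $C$ independent of $k$. By Bessel's inequality, $\sum_j|z_j(y)|^2\le Cd(y)^{-n}$. Hence

$$k^{-m}\big|\operatorname{Tr}(1_{\{d\ge R/k\}}f_k)\big|\le CR^{-m}.\tag{3.5}$$

For $y\in\Omega$ with $d(y)<R/k$, put

$$\phi_{x,k}(y)=\frac{1_{\{|y-x|<2R/k\}}}{k^m\sigma(\Sigma\cap B(y,2R/k))},$$

and let $\phi_{x,k}=0$ elsewhere. For fixed $R$ these functions are uniformly bounded, and

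$$k^{-m}\operatorname{Tr}(1_{\{d<R/k\}}f_k)=\int_\Sigma\operatorname{Tr}(\phi_{x,k}f_k)\,d\sigma(x).\tag{3.6}$$

Choose coordinates with $\mathbb H=\{y_n>0\}$. By (i), the magnified $\phi_{x,k}$ converge a.e. to a function $\phi_\infty$ satisfying $\int\phi_\infty\,dy'=1_{(0,R)}(y_n)$. By Lemma 3.2 and dominated convergence, (3.6) tends to $\int_{\Sigma_*}\operatorname{Tr}(\phi_\infty f(\Gamma_\infty))\,d\sigma$.

Fourier transformation in $y'$ turns the half-space form into

$$\int_0^\infty\Big(a_{nn}|v'+icv|^2+\big(\tfrac12|\xi|_g^2+\varepsilon\big)|v|^2\Big)\,dy_n,\qquad c=\mathbf a\vec n\cdot\xi/a_{nn}.\tag{3.7}$$

For each $\xi$, the difference of the Neumann and Dirichlet inverses has rank one. Its eigenfunction is $z=e^{-(\kappa+ic)y_n}$, where $\kappa>0$ and $a_{nn}\kappa^2=\frac12|\xi|_g^2+\varepsilon$. Its eigenvalue is $\|z\|^2$ divided by the value of (3.7) at $z$, that is, $(|\xi|_g^2+2\varepsilon)^{-1}$. Thus

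$$\operatorname{Tr}(\phi_\infty f(\Gamma_\infty))=(2\pi)^{-m}\int f\big((|\xi|_g^2+2\varepsilon)^{-1}\big)(1-e^{-2\kappa R})\,d\xi.$$

Let $R\to\infty$ and use (3.5). $\square$

*Proof of Theorem A.* Since $\|k^2G_{-\varepsilon k^2}\|\le1/\varepsilon$, approximation of indicator functions in (3.4) gives

$$k^{-m}n(s;k^2G_{-\varepsilon k^2})\to C_0(s^{-1}-2\varepsilon)_+^{m/2},\qquad s>0.$$

By (3.1),

$$n\big(\delta;k^2(G_0-G_{-\varepsilon k^2})\big)\le C(\varepsilon^{1/2}/\delta)^{m/3}k^m.$$

Apply Ky Fan's inequality with $s=1\pm\delta$, and let first $k\to\infty$, then $\varepsilon\to0$, then $\delta\to0$. We obtain $k^{-m}n(1;k^2G_0)\to C_0$, which is (1.4) for $\lambda=0$. By (2.1), (3.1) and the compactness of the resolvents, $s_j(G_\lambda-G_0)=o(j^{-2/m})$. This gives the general case. $\square$

**Remark 3.4.** $1^\circ$ Take $\Sigma_+=\Sigma$, $\lambda=0$ and $\mathbf a=(2+\sin\log\log(c/d))I$, with $c=3\operatorname{diam}\Omega$. Along sequences $k\to\infty$ with $\sin\log\log k=1$, resp. $-1$, the magnified coefficients converge to $3I$, resp. $I$. The above proof applies along each sequence and gives two different limits for $k^{-m}N(k)$. So ellipticity alone does not imply a Weyl law.

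$2^\circ$ Let $U_i\subset\Sigma$ be the union of the open balls of radius $\varepsilon_i\delta_i$ centered at the points of a maximal $\delta_i$-separated set. Then $\sigma(U_i)\le C\varepsilon_i^m$. If $\varphi$ vanishes on $U_i$, the double integral formula for the $H^{1/2}$-norm gives $\|\varphi\|_0^2\le C\delta_i\varepsilon_i^{-m}\|\varphi\|_{1/2}^2$. Choose $\sum\varepsilon_i^m$ small and $\delta_i\varepsilon_i^{-m}\to0$. The closed set $\Sigma_+=\Sigma\setminus\bigcup U_i$ then has nearly full measure, while $V=H^1_0(\Omega)$ and $G_\lambda=0$.

## 4. Comparison with the Dirichlet Laplacian on $\Sigma_+$

In the rest of the paper we are in the smooth case.

### 4.1 Reduction to the boundary

We recall Grubb's Kreĭn formula ([G11], Sect. 2, 3 and Th. 4.2). With $X=H_0^{-1/2}(\Sigma_+)$,

$$G_\lambda=K^\lambda_{\gamma,X}(L^\lambda)^{-1}(K^{\bar\lambda}_{\gamma,X})^*.\tag{4.1}$$

Here $K^\lambda_{\gamma,X}$ is the restriction to $X$ of the Poisson operator $K_\gamma^\lambda=A_\gamma(A_\gamma-\lambda)^{-1}K_\gamma$. The operator $L^0$ from $X$ to $X^*$ is associated with the form $(\Lambda\varphi,\varphi)$ on $H_0^{1/2}(\Sigma_+)$. The operator $L^\lambda$ has the same domain, and $L^\lambda-L^0$ is bounded.

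**Lemma 4.1.** *The numbers $k_j^2$ differ by $O(1)$ from the min-max values of*

$$(\Lambda\varphi,\varphi)\big/\|K^\lambda_\gamma\varphi\|^2,\qquad\varphi\in H_0^{1/2}(\Sigma_+).\tag{4.2}$$

*Proof.* By the spectral theorem, $\|K_\gamma^\lambda\varphi\|=\|K_\gamma^{\bar\lambda}\varphi\|$. Give $X$ this equivalent Hilbert norm. Both Poisson operators in (4.1) are then isometries, so the $k_j^2$ are the min-max values of $\|L^\lambda\varphi\|_{X^*}/\|\varphi\|_X$. Replacing $L^\lambda$ by $L^0$ changes them by at most $\|L^\lambda-L^0\|$, and produces the values of (4.2). $\square$

Theorems B and C are unaffected by changes of size $o(1)$ in $k_j$. We may therefore *define* $k_j$ and $N(k)$ from (4.2). From now on $P$ stands for $(K^\lambda_\gamma)^*K^\lambda_\gamma$. It differs from $K_\gamma^*K_\gamma$ by a $\psi$do of order $-3$, so $p^0$ and $p^s$ are unchanged.

The calculation (3.7) with $\varepsilon=0$ gives $l^0=a_{nn}\kappa$ and $p^0=1/(2\kappa)$, where $2a_{nn}\kappa^2=|\xi|_g^2$. We henceforth use the measure $dv_g$ on $\Sigma$, and let $\Lambda,P$ represent the same forms as before. This multiplies $l^0,l^s,p^0,p^s$ by one and the same positive function. Thus $\beta$ is unchanged, and

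$$l^0=\rho(x)|\xi|_g,\qquad p^0=\rho(x)|\xi|_g^{-1},\qquad 0<\rho\in C^\infty(\Sigma).\tag{4.3}$$

### 4.2 Simultaneous factorization

By (4.3), a substitution $\varphi=T\psi$ whose symbol has modulus $\rho^{-1/2}|\xi|_g^{1/2}$ should turn (4.2) into $\|\nabla\psi\|^2/\|\psi\|^2$. To preserve supports we use Eskin's plus-factors [E81], as in [G11]. They are not standard symbols, but they satisfy the estimate for one $\xi$-derivative, and this suffices to gain a full order in the calculus.

Let $t$ be the signed $g$-distance to $Y$, positive in $\Sigma_+^\circ$. For small $\delta$, identify $\{|t|\le3\delta\}$ with $Y\times[-3\delta,3\delta]$. There $x=(y,t)$, $\xi=(\eta,\tau)$ and $|\xi|_g^2=|\eta|_x^2+\tau^2$. Choose $\zeta\in C_0^\infty(-2\delta,2\delta)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-\delta,\delta]$. Put

$$\langle\xi\rangle=(1+|\xi|_g^2)^{1/2},\qquad\langle\eta\rangle=(1+|\eta|_x^2)^{1/2},\qquad\vartheta=\tfrac12\zeta(t)\arctan\big(\tau/\langle\eta\rangle\big),$$

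with $\vartheta=0$ outside the collar. We use only product charts in the collar, and charts disjoint from $\operatorname{supp}\zeta(t)$.

A *special symbol* of order $r$ is a function $e=\langle\xi\rangle^rF(x,\vartheta)$ with $F$ smooth. An operator has *order* $r$ if it is bounded from $H^s$ to $H^{s-r}$ for all $s$. Such an operator $E$ *has the symbol* $e$ if its commutators with smooth functions, and the operators $\phi(E-e(x,D_x))\phi'$ for cutoffs $\phi,\phi'$ in a chart, have order $r-1$. The symbol determines $E$ modulo order $r-1$. In this sense $\Lambda$, $P$ and $-\Delta_g$ have the symbols $\rho\langle\xi\rangle$, $\rho\langle\xi\rangle^{-1}$ and $\langle\xi\rangle^2$.

**Lemma 4.2.** *Let $\phi_i$ be a partition of unity subordinate to the charts, and let $\phi_i'$ be cutoffs equal to $1$ near $\operatorname{supp}\phi_i$. For a special symbol $e$, the operator $\operatorname{OP}(e)=\sum_i\phi_ie(x,D_x)\phi_i'$ has the symbol $e$. Products and adjoints have the product and conjugate symbols.*

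*Proof.* Consider amplitudes $c(x,x',\xi)$, compactly supported in $(x,x')$, with

$$|\partial_{x,x'}^{\alpha'}\partial_\xi^\alpha c|\le C_{\alpha'}(1+|\xi|)^{r-|\alpha|}\qquad\text{for }|\alpha|\le1\text{ and all }\alpha'.\tag{4.4}$$

Localized special symbols satisfy (4.4), since $\partial_x^{\alpha'}\langle\eta\rangle=O(\langle\eta\rangle)$ and $\partial_x^{\alpha'}\partial_\eta\langle\eta\rangle=O(1)$. Fourier transformation in $(x,x')$ writes the associated operator as

$$(2\pi)^{-2m}\iint e^{ix\cdot u}\,\hat c(u,v,D_x)\,e^{ix\cdot v}\,du\,dv,$$

where the multipliers satisfy (4.4) with constants rapidly decreasing in $(u,v)$. So the operator has order $r$. For any such multiplier $c(\xi)$,

$$c(D_x)e^{ix\cdot v}=e^{ix\cdot v}c(D_x+v),\qquad|c(\xi+v)-c(\xi)|\le C(1+|v|)^{|r|+2}(1+|\xi|)^{r-1}.$$

Hence exponentials and multipliers may be interchanged, at the cost of an operator one order lower. It follows that the operator is determined modulo order $r-1$ by $c(x,x,\xi)$. The rules for products, adjoints and commutators with functions follow in the same way, within one chart.

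It remains to change charts. Away from $\operatorname{supp}\zeta(t)$ the symbols are classical. Between product charts the change has the form $(y,t)\mapsto(\varkappa(y),t)$. By the above, the amplitude may be cut down to a neighborhood of the diagonal. There $\varkappa(y)-\varkappa(y')=\Psi(y,y')(y-y')$ with $\Psi$ smooth and invertible, and we take $\Psi^{\mathsf T}\eta$ as a new variable. This leaves $\tau$ alone, and replaces $|\eta|_x^2$ by a positive quadratic form with coefficients smooth in $(x,x')$. So (4.4) persists. On the diagonal the Jacobians cancel, and the new amplitude equals the transformed symbol. $\square$

**Proposition 4.3.** *There is an operator $T$ with symbol $\rho^{-1/2}\langle\xi\rangle^{1/2}e^{i\vartheta}$ that maps $H_0^s(\Sigma_+)$ isomorphically onto $H_0^{s-1/2}(\Sigma_+)$ for every $s$. It satisfies*

$$T^*\Lambda T=-\Delta_g+R_1,\qquad T^*PT=I+R_{-1},\tag{4.5}$$

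*where $R_{\pm1}$ is symmetric and of order $\pm1$ on $\Sigma$.*

*Proof.* Let $e$ be the stated symbol, and put $T_0=\operatorname{OP}(e)$ and $S=\operatorname{OP}(1/e)$. Choose the cutoffs so that each $\phi_i'$ is supported in $\{|t|<\delta\}$, in $\Sigma_+^\circ$, or in $\Sigma\setminus\Sigma_+$. For $|t|<\delta$,

$$e=\rho^{-1/2}(\langle\eta\rangle+i\tau)^{1/2},$$

so $e^{\pm1}$ is holomorphic for $\operatorname{Im}\tau<0$. By the Paley–Wiener theorem, $T_0$ and $S$ preserve support in $\Sigma_+$.

By Lemma 4.2, $ST_0-I$ and $T_0S-I$ have order $-1$. Hence $T_0\colon H_0^s\to H_0^{s-1/2}$ is Fredholm. Its kernel and the annihilator of its range consist of smooth functions, and are independent of $s$.

Since $|\vartheta|\le\pi/4$, both $(\operatorname{Re}e)^{1/2}$ and its reciprocal are special symbols. Lemma 4.2 therefore gives

$$\operatorname{Re}(T_0u,u)\ge c\|u\|_{1/4}^2-C\|u\|_0^2.$$

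As $H_0^{-1/4}(\Sigma_+)$ is the dual of $H_0^{1/4}(\Sigma_+)$, the Lax–Milgram lemma shows that the index is zero for $s=\frac14$, hence for all $s$.

Set $T=T_0+\sum(\cdot,u_i)v_i$, where the $u_i$ form an orthonormal basis of the kernel, and the $v_i\in C_0^\infty(\Sigma_+^\circ)$ span a complement of the range. Then $T$ is bijective, and (4.5) follows from Lemma 4.2. $\square$

For $\psi\in H_0^1(\Sigma_+)$ put

$$\mathfrak q_k(\psi)=\tfrac1{2k}\big((\Lambda-k^2P)T\psi,T\psi\big)=(\mathcal H_k\psi,\psi)+\mathfrak b_k(\psi),\tag{4.6}$$

where

$$\mathcal H_k=\frac{D^2-k^2}{2k},\qquad\mathfrak b_k(\psi,\psi')=\tfrac12\big((k^{-1}R_1-kR_{-1})\psi,\psi'\big),\qquad \mathfrak b_k(\psi)=\mathfrak b_k(\psi,\psi).$$

By Proposition 4.3, $N(k)=\operatorname{ind}\mathfrak q_k$. Moreover,

$$|\mathfrak b_k(\psi,\psi')|\le C\|\psi\|_{(k)}\|\psi'\|_{(k)},\qquad\text{where }\|\psi\|_{(k)}^2=k^{-1}\|\psi\|_{1/2}^2+k\|\psi\|_{-1/2}^2.\tag{4.7}$$

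### 4.3 The remainder estimate

The exponent $-\frac12$ in (4.7) is just outside the range of (2.2). The next lemma recovers it for functions of frequency close to $k$. It uses Rellich's identity to bound normal derivatives, as in [HT02].

**Lemma 4.4.** *Let $k\ge1$, $\psi\in\operatorname{Dom}D^2$ and $f=(D^2-k^2)\psi$. Then*

$$\|\psi\|_{(k)}\le C\big(\|\psi\|+k^{-5/4}\|f\|\big),\qquad\|\psi\|_{-1}\le C\big(k^{-1}\|\psi\|+k^{-2}\|f\|\big).\tag{4.8}$$

*Proof.* From $\|\nabla\psi\|^2=k^2\|\psi\|^2+(f,\psi)$ we get $\|\psi\|_1\le C(k\|\psi\|+k^{-1}\|f\|)$. The term $k^{-1}\|\psi\|_{1/2}^2$ is then estimated by interpolation.

Pair the equation with $\zeta(t)\partial_t\psi$, take real parts and integrate by parts. This gives

$$\|\partial_t\psi\|_{L_2(Y)}^2\le C\big(\|f\|\,\|\psi\|_1+\|\psi\|_1^2+k^2\|\psi\|^2\big)\le C\big(\|f\|+k\|\psi\|\big)^2.$$

On $\Sigma$, the extension by zero satisfies $(-\Delta_g-k^2)\psi=f-(\partial_t\psi)\delta_Y$. By the trace theorem, the right side has $H^{-3/4}$-norm at most $C(\|f\|+k\|\psi\|)$.

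Let $E$ be the spectral projection of $D_\Sigma$ for $[0,k/2]$. Then

$$\|E\psi\|_{-3/4}\le Ck^{-2}\big(\|f\|+k\|\psi\|\big),\qquad\|E\psi\|_{-1/2}\le Ck^{1/4}\|E\psi\|_{-3/4}.$$

Also $\|(1-E)\psi\|_{-s}\le Ck^{-s}\|\psi\|$ for $s=\frac12,1$. These estimates imply (4.8). $\square$

For $M\ge1$, let $\Pi$ be the spectral projection of $D$ for $[k-M,k+M]$. Let $B_k$ represent $\mathfrak b_k$ on $\operatorname{Ran}\Pi$. For a selfadjoint operator $B$ on this finite-dimensional space, set

$$\nu_k(B)=N_D(k-M)+\operatorname{ind}\big((D-k)\Pi+B\big).$$

**Proposition 4.5.** $1^\circ$ *There are constants $C,M_0$ such that, for $M\ge M_0$ and $k\ge k_0(M)$,*

$$\|B_k\|\le C,\qquad\nu_k(B_k+C/M)\le N(k)\le\nu_k(B_k-C/M).\tag{4.9}$$

$2^\circ$ *Let $W$ be bounded and selfadjoint in $L_2(\Sigma_+)$. Then (4.9) holds with $B_k$ replaced by $\Pi W\Pi$, and $N(k)$ replaced by $\operatorname{ind}(D-k+W)$ or by $\operatorname{ind}(\mathcal H_k+W)$. The constants depend only on a bound for $\|W\|$.*

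*Proof.* Write $\psi=\psi_0+\psi_1+\psi_2$, where $\psi_0=1_{[0,\sqrt k)}(D)\psi$ and $\psi_1=\Pi\psi$. Put

$$\mathcal E=\||\mathcal H_k|^{1/2}\psi_2\|^2\ge\tfrac M2\|\psi_2\|^2.$$

Throughout, $k$ is large depending on $M$, while $C$ is independent of $M$. Lemma 4.4 gives

$$\|\psi_1\|_{(k)}\le C\|\psi_1\|,\qquad k\|\psi_1\|_{-1}^2\le M^{-1}\|\psi_1\|^2.\tag{4.10}$$

In particular $\|B_k\|\le C$. Next we claim that

$$k\|\psi_2\|_{-1}^2\le\|\psi_2\|_{(k)}^2\le CM^{-1}\mathcal E.\tag{4.11}$$

For the part of $\psi_2$ with $|D-k|\le k^{1/4}$, this follows from Lemma 4.4. For the rest, use (2.2) with $s=\frac12$ and $s=-\frac7{16}$, together with the inequality

$$k^{-1}d+kd^{-7/8}\le Ck^{-1/8}\,\frac{|d^2-k^2|}{2k}\qquad\text{for }d\ge\sqrt k,\quad|d-k|\ge k^{1/4}.$$

For the low frequencies, we have $\|\psi_0\|_1\le C\sqrt k\|\psi_0\|$. Since $T$ is an isomorphism, also $(PT\psi_0,T\psi_0)\ge c\|\psi_0\|^2$. Hence $\mathfrak q_k(\psi_0)\le-c'k\|\psi_0\|^2$. With $\psi'=\psi_1+\psi_2$ it follows that

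$$\begin{aligned}2|\mathfrak b_k(\psi_0,\psi')|&\le C\|\psi_0\|\big(k^{-1/2}\|\psi'\|+k\|\psi'\|_{-1}\big)\\&\le\tfrac12|\mathfrak q_k(\psi_0)|+CM^{-1}\big(\|\psi_1\|^2+\mathcal E\big).\end{aligned}$$

By (4.7), (4.10) and (4.11),

$$2|\mathfrak b_k(\psi_1,\psi_2)|+|\mathfrak b_k(\psi_2)|\le\tfrac14\mathcal E+CM^{-1}\big(\|\psi_1\|^2+\mathcal E\big).$$

Finally, $\|(\mathcal H_k-(D-k))\Pi\|\le M^2/(2k)$. For large $M$, the form $\mathfrak q_k(\psi)$ therefore lies between the two forms

$$\Big[\mathfrak q_k(\psi_0)\pm\tfrac12|\mathfrak q_k(\psi_0)|\Big]+\big((D-k+B_k\pm C/M)\psi_1,\psi_1\big)+\Big[(\mathcal H_k\psi_2,\psi_2)\pm\tfrac12\mathcal E\Big].$$

These are block diagonal, and the two brackets together have index $N_D(k-M)$. This proves $1^\circ$.

For $2^\circ$, take $\psi_0=0$ and $\psi_2=(1-\Pi)\psi$. The same argument applies, with the bound $|(W\psi,\psi')|\le\|W\|\|\psi\|\|\psi'\|$ in place of (4.7), and with $D-k$ in place of $\mathcal H_k$ where appropriate. $\square$

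*Proof of Theorem B.* Fix $M>\max(M_0,2C,1)$. For large $k$, (4.9) gives

$$N_D(k-2C)=\nu_k(2C)\le N(k)\le\nu_k(-2C)=N_D(k+2C).$$

Thus $k_j=d_j+O(1)$. By (D1), $d_j=(j/C_0)^{1/m}+O(1)$, and (1.5) follows. $\square$

## 5. The second term

### 5.1 The effective perturbation

Let $\mathcal N=\{|t|\le3\delta,\ \eta=0\}\subset S^*\Sigma$ if $m\ge2$, and $\mathcal N=\emptyset$ if $m=1$. This is a closed null set. Outside it $\vartheta$ is a classical symbol, whose principal part on $S^*\Sigma$ is $\vartheta_0=\frac12\zeta(t)\arcsin\tau$. Let $\mathcal X$ be the generator of the geodesic flow, and put

$$w=\beta+\mathcal X\vartheta_0.\tag{5.1}$$

Since $\arcsin\tau$ is the latitude on the unit sphere, $\vartheta_0$ is Lipschitz and $w$ is bounded.

The field $\mathcal X$ preserves $\mu$, and $\mathcal Xt=\tau$. So the divergence theorem gives

$$\int_{\mathcal U}\mathcal X\vartheta_0\,d\mu=-\tfrac12(2\pi)^{-m}|Y|_g\int_{S^{m-1}}\tau\arcsin\tau\,d\omega.$$

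For $m\ge2$ the last integral equals

$$2\int_{|\eta|<1}\arccos|\eta|\,d\eta=2\omega_{m-1}\int_0^{\pi/2}\cos^{m-1}s\,ds=\pi\omega_{m-1}\theta_m.$$

Comparing with (1.6) and (2.3), we find

$$C_1=C_D-\int_{\mathcal U}w\,d\mu.\tag{5.2}$$

Take $q\in C_0^\infty(\mathcal U\setminus\mathcal N)$ with $0\le q\le1$. Let $Q$ and $W=W^*$ be interior operators with principal symbols $q$ and $q^2w$. After a smoothing modification we may assume that $\|W\|\le1+\sup|w|$. Denote by $N_W$ the counting function of $D+W$.

**Proposition 5.1.** *Let $r(k)=M^2\|(1-Q)\Pi\|_{\mathcal C_2}^2$. There are constants $C,M_0$, independent of $q,Q,W$, such that for $M\ge M_0$ and $k\ge k_0(M,Q,W)$,*

$$N_W(k-C/M)-r(k)\le N(k)\le N_W(k+C/M)+r(k).\tag{5.3}$$

*The same holds with $N_W(k\pm C/M)$ replaced by $\operatorname{ind}(\mathcal H_k+W\mp C/M)$.*

*Proof.* The microsupport of $Q$ is taken disjoint from $\mathcal N$. In each product chart, $\phi_i'Q$ is then unchanged, modulo a smoothing operator, by a conic Fourier cutoff vanishing near $\eta=0$. Hence $TQ=T'Q$ modulo smoothing operators, where $T'$ is classical with principal symbol $e^0=\rho^{-1/2}|\xi|_g^{1/2}e^{i\vartheta_0}$ near that microsupport.

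If $E$ is classical, with principal and subprincipal symbols $c^0$ and $c^s$, the composition rule gives there

$$\operatorname{sub}(T'^*ET')=|e^0|^2\big(c^s+\{c^0,\vartheta_0\}\big)+c_Tc^0,$$

with a function $c_T$ independent of $E$. Apply this to $E=\Lambda$ and $E=P$. On $\mathcal U$ we have $|e^0|^2l^0=|e^0|^2p^0=1$, so the terms with $c_T$ cancel in the difference. Also $\operatorname{sub}\Delta_g=0$. By (4.5), $E_{\pm1}=Q^*R_{\pm1}Q$ are therefore interior operators of orders $\pm1$, and half the difference of their principal symbols on $\mathcal U$ is

$$q^2\big(\beta+\tfrac12\{\log(l^0/p^0),\vartheta_0\}\big)=q^2w.$$

Let $W_{\pm1}$ be interior operators of order $0$ with the same principal symbols on $\mathcal U$ as $E_{\pm1}$. By (D2), $E_1-W_1D$ is bounded and $E_{-1}D-W_{-1}$ is compact. Moreover, $\|K\Pi\|\to0$ for every compact $K$. Consequently,

$$\mathfrak b_k(Q\psi)=(W\psi,\psi)+o(1)\|\psi\|^2\qquad\text{uniformly for }\psi\in\operatorname{Ran}\Pi.\tag{5.4}$$

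There is a subspace of $\operatorname{Ran}\Pi$, of codimension at most $r(k)$, on which $u=(1-Q)\psi$ satisfies $\|u\|\le M^{-1}\|\psi\|$. Since $[\Delta_g,Q]$ is an interior operator of order $1$, we have $u\in\operatorname{Dom}D^2$ and $\|(D^2-k^2)u\|\le C_{M,Q}\,k\|\psi\|$. By Lemma 4.4, $\|u\|_{(k)}\le CM^{-1}\|\psi\|$ on that subspace for large $k$. Now (4.7), (4.10) and (5.4) give

$$|\mathfrak b_k(\psi)-(W\psi,\psi)|\le CM^{-1}\|\psi\|^2$$

there. By the two parts of Proposition 4.5,

$$N(k)\le\nu_k(\Pi W\Pi-C'/M)+r(k)\le\operatorname{ind}(D-k+W-C''/M)+r(k).$$

The lower bound and the version with $\mathcal H_k$ follow in the same way. $\square$

### 5.2 Traces over short spectral intervals

The next lemma adapts the nonperiodicity argument of [DG75] and [I80] to $D+W$.

**Lemma 5.2.** *Let $m\ge2$ and let $\Sigma_+$ be nonperiodic. Then (2.4) holds for every Schwartz function $f$ and all interior operators $Q$ and $W=W^*$.*

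*Proof.* Put $X_k=f(D+W-k)$. By (D1), $D+W$ has at most $Cl^mk^{m-1}$ eigenvalues within distance $l\ge1$ of $k$. Therefore

$$s_j(X_k)\le C\big(1+j/k^{m-1}\big)^{-2}\sup_s(1+|s|)^{2m}|f(s)|.\tag{5.5}$$

By density we may assume that $\hat f\in C_0^\infty$. By (D3), it suffices to prove that the trace is $o(k^{m-1})$ when $0\notin\operatorname{supp}\hat f$.

Almost every point of $\mathcal U$ has a neighborhood $O$ whose trajectories are regular on a symmetric interval containing $\operatorname{supp}\hat f$, and for which $\Phi_s(O)\cap O=\emptyset$ when $s\in\operatorname{supp}\hat f$. Suppose first that $Q$ is microsupported in such a set $O$. Take an interior operator $Q'$, also microsupported in $O$, with $Q(1-Q')$ smoothing. With $W(s)=e^{isD}We^{-isD}$ we have the norm convergent Dyson series

$$e^{is(D+W)}=\sum_{l\ge0}i^l\int_0^s\int_0^{s_l}\!\cdots\int_0^{s_2}W(s_1)\cdots W(s_l)\,ds_1\cdots ds_l\;e^{isD}.$$

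Let $s\in\operatorname{supp}\hat f$. By (D4), the wave front set of $e^{isD}Qu$ misses $O$ for every $u\in L_2$. Each $W(s_i)$ preserves this property. Indeed, let $v\in O$. If $\Phi_{s_i}v\in\mathcal U$, use (D4) twice and the microlocality of $W$. If $\Phi_{s_i}v$ lies over $Y$, use (D4) and the fact that functions in the range of $W$ vanish near $Y$.

Thus $Q'W(s_1)\cdots W(s_l)e^{isD}Q$ maps $L_2$ into $C_0^\infty$, and is compact by the closed graph theorem. Dominated convergence, applied to weakly null sequences, shows that $Q'e^{is(D+W)}Q$ is compact. If $u_k\rightharpoonup0$, it follows that

$$\|Q'X_kQu_k\|\le\int|\hat f(s)|\,\|Q'e^{is(D+W)}Qu_k\|\,ds\to0.$$

Since also $X_k\to0$ strongly, we get $\|Q'X_kQ\|\to0$. Likewise $\|Q(1-Q')X_k\|\to0$. By (5.5), both operators have trace norm $o(k^{m-1})$. The sum of their traces is $\operatorname{Tr}(QX_k)$.

A general $Q$ is a finite sum of operators of this kind and an operator $Q_0$ whose symbol has arbitrarily small $L_2(\mu)$-norm. All kernels can be supported in a fixed compact set. Let $\varepsilon_0$ be the corresponding number in (D3). Choose a Schwartz function $F\ge|f|$ with $\hat F\in C_0^\infty(-\varepsilon_0,\varepsilon_0)$, for instance a rapidly convergent sum of translates of one nonnegative function of this type. Then

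$$|\operatorname{Tr}(Q_0X_k)|^2\le\operatorname{Tr}\big(Q_0^*Q_0F(D+W-k)\big)\,\operatorname{Tr}F(D+W-k).$$

By (D3) and (5.5), $\limsup k^{1-m}|\operatorname{Tr}(Q_0X_k)|\le C\|q_0\|_{L_2(\mu)}$. This is arbitrarily small. $\square$

### 5.3 Proof of Theorem C

Let $q,Q,W$ be as in Proposition 5.1.

*Proof of $2^\circ$.* Let $F$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\varepsilon]$ and to $0$ on $[0,\infty)$. First-order perturbation theory, Lemma 5.2 and dominated convergence give

$$\begin{aligned}\operatorname{Tr}F(D+W-k)-\operatorname{Tr}F(D-k)&=\int_0^1\operatorname{Tr}\big(WF'(D+sW-k)\big)\,ds\\&=-k^{m-1}\int q^2w\,d\mu+o(k^{m-1}).\end{aligned}$$

Each trace on the left lies between the values of the corresponding counting function at $k-\varepsilon$ and at $k$. Using (2.3) and letting $\varepsilon\to0$, we obtain

$$N_W(k)=C_0k^m+\Big(C_D-\int q^2w\,d\mu\Big)k^{m-1}+o(k^{m-1}).\tag{5.6}$$

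Choose $f\in C_0^\infty$ with $f\ge1_{[-M,M]}$ and $\int f\le3M$. By (2.3), $k^{1-m}\operatorname{Tr}f(D-k)\to\mu(\mathcal U)\int f$. Since $(1-Q)^*(1-Q)-I$ is an interior operator, Lemma 5.2 yields

$$\limsup_{k\to\infty}k^{1-m}r(k)\le3M^3\int(1-q)^2d\mu.$$

Insert this and (5.6) in (5.3), and use (5.2). The result is

$$\limsup_{k\to\infty}k^{1-m}\big|N(k)-C_0k^m-C_1k^{m-1}\big|\le\frac CM+CM^3\int(1-q)\,d\mu.\tag{5.7}$$

Since $\mathcal N$ is a closed null set, we can let $q\to1$ in $L_1(\mu)$. Then let $M\to\infty$.

*Proof of $1^\circ$.* Integrate (D3) with respect to $k$, taking $\int f=1$. By (D1), this gives

$$\operatorname{Tr}\big(Q_1\,1_{(-\infty,K)}(D+sW)\big)=\frac{K^m}m\int q_1\,d\mu+o(K^m)\tag{5.8}$$

for every interior operator $Q_1$ with symbol $q_1$. By (D1) it also holds for $Q_1=I$. Now

$$\operatorname{Tr}(K-D-W)_+-\operatorname{Tr}(K-D)_+=-\int_0^1\operatorname{Tr}\big(W\,1_{(-\infty,K)}(D+sW)\big)\,ds.$$

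Together with (5.8) and the integrated form of (2.3), this proves the integrated form of (5.6). Furthermore,

$$\int_0^Kr(k)\,dk\le2M^3\big\|(1-Q)1_{[0,K+M]}(D)\big\|_{\mathcal C_2}^2=\frac{2M^3K^m}{m}\int(1-q)^2d\mu+o(K^m).$$

Integrate (5.3) and take limits as after (5.7).

*Proof of $3^\circ$.* For $\lambda=0$, the operators $\Lambda$ and $P$ are selfadjoint and commute with complex conjugation. So $\beta$ is even in $\xi$, and for $m=1$ it is a function of $x$. Here $\tau=\pm1$ on $\mathcal U$, so that $w=\beta+\frac\pi4\zeta'(t)$. Each arc has two endpoints, hence

$$\int_{I_i}w\,dv_g=\int_{I_i}\beta\,dv_g-\frac\pi2.$$

Take for $Q$ and $W$ the multiplications by $q(x)$ and $q^2w$. The normalized eigenfunctions of $D$ can be chosen as uniformly bounded sine functions, and $\operatorname{rank}\Pi\le CM$. Thus $r(k)\le CM^3\int(1-q)^2dv_g<1$ when $q$ is close to $1$ in $L_2$. The other terms in (5.3) are integers, so $r(k)$ can be omitted.

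On each arc,

$$2k(\mathcal H_k+W\pm C/M)=-\partial^2-\big(k^2-2k(W\pm C/M)\big).$$

By Sturm's oscillation theorem and the modified Prüfer substitution, the index of this operator on $I_i$ is the number of integers $l\ge1$ with

$$\pi l<k|I_i|_g-\int_{I_i}(q^2w\pm C/M)\,dv_g+O(k^{-1}).$$

Let $N'$ count the numbers (1.7). Given $\varepsilon>0$, choose first $M$ large and then $q$ close to $1$. We obtain $N'(k-\varepsilon)\le N(k)\le N'(k+\varepsilon)$ for all large $k$. Hence $k_j-k_j'\to0$. $\square$

### 5.4 The Laplacian

**Proposition 5.3.** *Let $\mathbf a=I$. Let $\mathrm{II}(\xi)$ be the normal curvature of $\Sigma$ in the direction of $\xi$, positive for a ball, and let $\mathsf H$ be its average over directions. Then*

$$\beta=\tfrac1{\sqrt2}\big(b+\tfrac32\mathrm{II}(\xi)-\tfrac m2\mathsf H\big),$$

$$C_1=-\frac{m\,\omega_m}{2^{(m+1)/2}(2\pi)^m}\int_{\Sigma_+}\Big(b+\frac{4-n}2\mathsf H\Big)d\sigma-\frac{(1-\theta_m)\,\omega_{m-1}}{2^{(m+3)/2}(2\pi)^{m-1}}\,|Y|.\tag{5.9}$$

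*Proof.* We may take $a_0=0$, and we first take $b=0$. We use Euclidean measures and norms. Let $\Lambda(s)$ and $P(s)$ be the operators belonging to the parallel domains $\{d>s\}$, and let a dot denote $\partial_s$ at $s=0$. The surface element has logarithmic derivative $-m\mathsf H$, and $|\xi|$ has logarithmic derivative $\mathrm{II}(\xi)$.

Harmonic functions satisfy $\partial_su=-\Lambda(s)u$. Inserting this in Laplace's equation gives the well-known Riccati equation (cf. [LU89]). Differentiating $\int_{d>s}|u|^2=(P(s)u,u)$ gives a companion equation for $P$. They are

$$\Lambda^2-\dot\Lambda+m\mathsf H\Lambda=-\Delta_\Sigma,\qquad P\Lambda+\Lambda P+m\mathsf HP-\dot P=I.$$

Thus $l^0=|\xi|$ and $p^0=1/(2|\xi|)$. The subprincipal parts of the two equations give

$$2l^s-\mathrm{II}+m\mathsf H=0,\qquad2|\xi|\,p^s/p^0+2l^s+m\mathsf H+\mathrm{II}=0.$$

Hence $l^s=\frac12(\mathrm{II}-m\mathsf H)$ and $p^s/p^0=-\mathrm{II}/|\xi|$. Restoring $b$ adds $b$ to $l^s$ and leaves $P$ unchanged. Since $|\xi|=1/\sqrt2$ on $\mathcal U$, the formula for $\beta$ follows. Finally, $g$ is half the Euclidean metric, so (1.6) becomes (5.9). $\square$

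For $n=3$ this gives (1.8). For $n=2$ and a single arc $\Sigma_+$ of Euclidean length $\ell$, Theorem C gives

$$s_j(G_\lambda)^{-1/2}=\frac{\sqrt2}{\ell}\Big(\pi\big(j-\tfrac12\big)+\tfrac12\int_{\Sigma_+}(b+\mathsf H)\,d\sigma\Big)+o(1).$$
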